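\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bt}{\vec\tau}
\newcommand{\bw}{\vec\omega}
\newcommand{\ez}{\hat{\bf z}}
\newcommand{\er}{\hat{\bf r}}
\newcommand{\N}{{\cal N}}
\newcommand{\curl}{{\rm curl}\,}
\title{Vortex Extraction from a Quenched Fireball in Superfluid $^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The number $\N$ of vortices which a superflow $v$ extracts from a
neutron-heated fireball in $^3$He-B is usually found by counting independent
loops of the Kibble-Zurek network, with the result $\N\propto v^3$. We find it
from the coarse-grained equations of vortex motion, including the interaction
of the lines, and obtain a linear law. For coaxial rings in the dissipative
regime a new monotonic quantity bounds from below the number which escape to
infinity. For a sphere of radius $R$ at large $v$ it gives
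$0.32\le\kappa\N/vR\le3$. For a long fireball of length $L$ parallel to the flow
the yield is $L(v-v_c)/\kappa$. Over a finite time of extraction this law
survives the addition of any three-dimensional network of small energy, with
arbitrary reconnections and friction coefficients.
\end{abstract}

\section{INTRODUCTION}

A neutron absorbed in $^3$He-B heats a small volume above $T_c$. After this
fireball has cooled, an applied superflow pulls vortex rings out of it, and they
are counted with NMR \cite{Ruutu96}. The experiment is a laboratory model of
string formation in the early Universe \cite{Kibble,Zurek}. Its standard
interpretation \cite{Ruutu96,Volovik96} starts from the scale-invariant
distribution $2C\,d{\cal D}/{\cal D}^4$ of loop sizes \cite{VV}, with
$C\approx0.3$. Each loop larger than the critical radius $r_\circ\propto1/v$ is
assumed to feel the whole flow $v$ and to expand independently. This gives
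$$
\N={\pi C\over9}\left[\left({v\over v_{cn}}\right)^3-1\right]~.\eqno(1.1)
$$

Later measurements and network simulations supported Eq.(1.1)
\cite{Ruutu98,Review}. However, Aranson, Kopnin and Vinokur \cite{AKV} found in
Ginzburg-Landau simulations that rings formed at the boundary screen the
network, and that the surviving configuration is almost axisymmetric. Their
yield was nearly linear in $v$. Volovik \cite{Volovik00} described these rings
as a vortex sheet and estimated $\N\approx vR/\kappa$. Finne {\it et al.}
\cite{Finne} discuss the conflict between the two pictures and leave it open.

The sheet and the linear estimate are thus known. But the analytic estimates on
both sides count the vortices which are created, while the experiment counts
those which survive their mutual interaction. To our knowledge the latter number
has not been derived from the equations of motion. We obtain four results.

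(i) A combination of the free energy and a moment of the vorticity never
decreases for coaxial rings in the dissipative regime. It bounds the number of
escaping rings from below, for all times (Sec.3).

(ii) For a long fireball the loop counting behind Eq.(1.1) violates the energy
balance at large $v$, whatever the tangle (Sec.4.1).

(iii) The yield of a long fireball parallel to the flow is found exactly,
including its slope and threshold (Sec.4.2).

(iv) This solution is stable against a three-dimensional network with arbitrary
reconnections (Secs.4.3 and 4.4).

\section{FIREBALL IN SUPERFLOW}

\subsection{Motion of vortex lines}

We work in the frame of the normal component, which is clamped by viscosity. Far
from the fireball the superfluid velocity is $v\ez$, and $r,\phi,z$ are
cylindrical coordinates. Energies are divided by $\rho_s$.

A line has unit tangent $\bt$, curvature vector ${\bf k}$ and tension
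$\kappa\beta$. Here $\kappa$ is the circulation quantum, $\beta=\kappa\Lambda/4\pi$,
and $\Lambda$ is the logarithm of the ratio of intervortex distance to core
size. As usual $\Lambda$ is treated as constant, so that $r_\circ=\beta/v$.
The symbol $\int d\mu$ denotes $\kappa\int ds$ summed over all lines. The
coarse-grained superfluid velocity ${\bf u}$ obeys
$$
{\rm div}\,{\bf u}=0~,\qquad \curl{\bf u}=\bw~,\qquad \bw\,dV=\bt\,d\mu~.
\eqno(2.1)
$$
The force on a line and its velocity are \cite{HVBK,Schwarz}
$$
{\bf f}={\bf u}\times\bt+\beta{\bf k}~,\qquad
{\bf v}_L=\alpha{\bf f}+\gamma\,\bt\times{\bf f}~,\eqno(2.2)
$$
where $\alpha>0$ and $\gamma=1-\alpha'$ are the mutual friction coefficients.
For locally parallel lines these are the Hall-Vinen-Bekarevich-Khalatnikov
equations. We also allow lines of different directions in one coarse-graining
cell, so that a network with no mean vorticity is retained.

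In the notation of \cite{Volovik96}, $\gamma/\alpha=(1-d_\perp)/d_\parallel$.
This ratio tends to zero near $T_c$, where the spectral flow cancels the Magnus
force. We call $\gamma=0$ the dissipative regime.

\subsection{Three balance laws}

Let ${\bf w}={\bf u}-v\ez$, and let $n({\bf x}_\perp)=-\kappa^{-1}\int w_z\,dz$.
This is the net number of vortices which encircle the straight line parallel to
the flow through ${\bf x}_\perp$. A ring is called positive if the flow tends to
expand it. The free energy, integrated over $z$ first, is
$$
F=\int{u^2-v^2\over2}\,dV+\beta\int d\mu=W+E-vP~,
$$
$$
W={1\over2}\int w^2dV~,\qquad E=\beta\int d\mu~,\qquad P=\kappa\int n\,d^2x~.
$$

(i) The vorticity moves with the lines. With a sum over lines understood,
$$
\partial_t{\bf u}={\bf v}_L\times\bw-\nabla\Pi~.\eqno(2.3)
$$

(ii) By Eq.(2.3) the kinetic energy changes at the rate
$-\int{\bf v}_L\cdot({\bf u}\times\bt)d\mu$. A line element is stretched at the
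rate $-{\bf k}\cdot{\bf v}_L$. Reconnections and annihilations preserve $\bw$
and add no length. Therefore
$$
\dot F\le-\int{\bf v}_L\cdot{\bf f}\,d\mu=-\alpha\int f^2d\mu~.\eqno(2.4)
$$

(iii) For a smooth field ${\bf B}$, integration by parts along the lines gives
$$
\int{\bf B}\cdot{\bf f}\,d\mu=\int{\bf B}\cdot({\bf u}\times\bw)\,dV
-\beta\int\bt\cdot(\bt\cdot\nabla){\bf B}\,d\mu~.\eqno(2.5)
$$
With it we use the identity, valid for a decaying solenoidal field ${\bf y}$,
$$
S({\bf y})\equiv\int{\bf B}\cdot({\bf y}\times\curl{\bf y})\,dV
=\int\Big[{\bf y}\cdot({\bf y}\cdot\nabla){\bf B}
-{1\over2}y^2\,{\rm div}\,{\bf B}\Big]dV~.\eqno(2.6)
$$
Our results hold for every evolution which obeys these laws. No rule for when
lines reconnect is needed.

\subsection{State after the quench}

Take a contour which crosses the fireball from pole to pole and returns outside
it. In the random-phase picture every phase difference between interior cells is
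distributed symmetrically about zero, so the inner part has zero mean
circulation. The outer part carries the circulation of the external flow. By
Stokes' theorem the mean number of lines linking the contour is then fixed. It
does not matter whether they come from an instability of the front or from the
network itself.

We therefore take as the initial state the flow around the fireball, a thin layer
of coaxial rings on its surface \cite{Volovik00}, and a network inside. Consider
a spheroid with transverse semi-axis $a$ and semi-axis $c$ along the flow. The
velocity potential on its surface is $pz$, where $p=v/(1-n_z)$ and $n_z$ is the
depolarization factor \cite{Lamb}. For a sphere $p=3v/2$. The layer has
$p/\kappa$ rings per unit height, and in all
$$
\N_0=2pc/\kappa~.\eqno(2.7)
$$

For the layer $P=4\pi pa^2c/3$ and $E=\pi^2\beta pac$. The flux of ${\bf u}$
through each ring vanishes, which gives $W=vP/2$. The flux of the mean flow
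through a loop of the network also vanishes. The network thus adds only its own
energy $E_{\rm net}$, with no term proportional to $v$. The initial value of
$G\equiv-F$ is
$$
G(0)={2\pi\over3}\,vpa^2c\left(1-{3\pi r_\circ\over2a}\right)-E_{\rm net}~.
\eqno(2.8)
$$

\section{COMPACT FIREBALL}

\subsection{Virial inequality}

In this subsection the tangle and $\gamma$ are arbitrary. Put ${\bf B}=r\er$ in
Eq.(2.5). The uniform flow contributes $-v\int r\omega_\phi\,dV=2vP$, and
Eq.(2.6) gives $S({\bf w})=-\int w_z^2dV$. Hence
$$
I\equiv\int rf_r\,d\mu=2vP-\int w_z^2\,dV-\beta\int(1-\tau_z^2)\,d\mu
\ \ge\ 2G+E~.\eqno(3.1)
$$
Define $M=\int r^2d\mu$. Eq.(2.4) and the Schwarz inequality give
$$
\dot G\ge\alpha I^2/M~.\eqno(3.2)
$$
In particular $G$ stays positive once it is positive.

The same two quantities bound the number of vortices. The gradient
$\kappa\nabla n$ is the transverse vorticity integrated over $z$ and rotated by
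$90^\circ$, so that
$$
M\ge\kappa\int r^2|\nabla n|\,d^2x
\ge-\kappa\int r\,{\bf x}_\perp\cdot\nabla|n|\,d^2x=3\kappa\int r|n|\,d^2x~.
$$
Among functions $n\le n_{\max}$ with a given positive integral, the last
expression is smallest when $n=n_{\max}$ on a disc centred on the axis and $n=0$
outside. For $G>0$ we have $P\ge G/v$, and thus
$$
n_{\max}\ge{4P^3\over\pi\kappa M^2}\ge\N_*~,\qquad
\N_*\equiv{4G^3\over\pi\kappa v^3M^2}~.\eqno(3.3)
$$

\subsection{Monotonic quantity}

We combine energy and virial in the manner of Levine's concavity argument for
nonlinear heat equations \cite{Levine}. Let $G>0$, and put
$\Sigma=\dot M-3\alpha I$. Eqs.(3.1) and (3.2) give
$$
3\,{\dot G\over G}\ge{3\alpha I^2\over GM}\ge{6\alpha I\over M}
={2(\dot M-\Sigma)\over M}~,\qquad{\rm or}\qquad
{d\ln\N_*\over dt}\ge-{2\Sigma\over M}~.\eqno(3.4)
$$
For $\gamma=0$ one has $\alpha I=\int r\,\er\cdot{\bf v}_L\,d\mu$, while
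$\dot M\le\int(2r\er-r^2{\bf k})\cdot{\bf v}_L\,d\mu$. Therefore
$$
\Sigma\le-\int r^2\Big({\bf k}+{\er\over r}\Big)\cdot{\bf v}_L\,d\mu~.
\eqno(3.5)
$$
Thus $\N_*$ can decrease only if the lines are stretched faster, on this weighted
average, than coaxial rings would be. Coaxial rings have ${\bf k}=-\er/r$, and
the right-hand side vanishes.

{\it In the dissipative regime, for any system of coaxial rings of either sign
with $G(0)>0$, the quantity $\N_*$ never decreases.}

The Biot-Savart interaction, annihilation and collapse on the axis are all
included. The constant in Eq.(3.3) cannot be improved, since $\N_*$ equals the
number of rings when they are equal, far apart and much larger than $r_\circ$.

\subsection{Number of escaping rings}

It remains to show that the rings counted by $\N_*$ go to infinity. Write
$\N_*^0=\N_*(0)$. Monotonicity means that
$M\le2G^{3/2}(\pi\kappa v^3\N_*^0)^{-1/2}$. Inserting this in
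$\dot G\ge4\alpha G^2/M$ and integrating, we find
$$
G(t)\ge\pi\kappa v\,\N_*^0\,(\alpha vt)^2~.\eqno(3.6)
$$
Coaxial rings are never created, so $n\le\N_+$, the initial number of positive
rings. The disc $r<\rho$ then contributes at most $\pi\kappa\rho^2\N_+$ to $P$.
Repeating the derivation of Eq.(3.3) for the part of $n$ outside this disc gives
$$
\max_{r>\rho}n\ \ge\ \N_*^0
\left[1-{\N_+\,\rho^2\over\N_*^0\,(\alpha vt)^2}\right]^3\eqno(3.7)
$$
once the bracket is positive. Since $\rho$ is arbitrary, the number of rings
which escape satisfies
$$
\N_*^0\le\N\le\N_+~.\eqno(3.8)
$$

For the layer of Sec.2.3 one has $M=3\pi^2pa^3c/4$. Without the network,
Eqs.(2.7) and (2.8) then give, for every spheroid with $a>3\pi r_\circ/2$,
$$
{256\over243\pi^2}\left(1-{3\pi r_\circ\over2a}\right)^3\N_0\ \le\ \N\ \le\ \N_0~.
\eqno(3.9)
$$
For a sphere of radius $R$, with $256/81\pi^2\approx0.32$, this reads
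$$
{256\over81\pi^2}\left(1-{3\pi r_\circ\over2R}\right)^3{vR\over\kappa}
\ \le\ \N\ \le\ 3\,{vR\over\kappa}~.\eqno(3.10)
$$
A coaxial network is also covered by Eq.(3.8). It lowers $G(0)$ by
$E_{\rm net}$, raises $M$ by at most $a^2E_{\rm net}/\beta$, and adds its
positive rings to $\N_+$.

\section{LONG FIREBALL}

\subsection{Limit set by energy}

The heat is deposited along the tracks of the proton and the triton, whose total
length is about $80~\mu$m, against a radius of order $10~\mu$m
\cite{Volovik96}. We now consider a cylinder of radius $a$ parallel to the flow.
Its ends are neglected by imposing the period $L$ in $z$.

Let the tangle, $\alpha$ and $\gamma$ be arbitrary. Suppose that at time $t$ all
lines lie within $r<\rho$, and let $\bar n$ be the mean of $n$ over this disc.
The $z$-average of $u_z$ is $v-\kappa n/L$, so by convexity
$$
F(0)\ge F(t)\ge{\pi\rho^2L\over2}
\left[\Big(v-{\kappa\bar n\over L}\Big)^2-v^2\right]~,
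$$
$$
\bar n\le{L\over\kappa}\left[v+\sqrt{v^2+{2F(0)\over\pi\rho^2L}}\,\right]~.
\eqno(4.1)
$$
Only the decrease of $F$ was used, so this holds for discrete vortices too.

In the picture behind Eq.(1.1) the extracted loops become free rings, which all
expand with the asymptotic speed $\alpha v$. Then $\rho\to\infty$ and
$\bar n\to\N$, and Eq.(4.1) requires
$$
\N\le{2vL\over\kappa}={\Lambda\over2\pi}\,{L\over a}\,{a\over r_\circ}~.
\eqno(4.2)
$$
Counting the loops with $r_\circ<{\cal D}<2a$ in the same cylinder gives instead
$$
\N={2\pi C\over3}\,{L\over a}\left[\Big({a\over r_\circ}\Big)^3-{1\over8}\right]~.
\eqno(4.3)
$$
This violates Eq.(4.2) at large $v$ for every $\Lambda$. For $\Lambda=6$ and
$C=0.3$ it does so from $a/r_\circ\approx1.3$.

\subsection{Exact solution}

Let the initial flow be $U_0(r)\ez$. The profile is smooth, vanishes for
$r\le a_1$, increases through the boundary layer, and equals $v$ for $r\ge a$.
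The lines are rings with tangent ${\bf e}=-\hat\phi$ and vorticity
$U_r{\bf e}$, where the subscript on $U$ denotes a derivative. Their velocity is
$b(\alpha\er+\gamma\ez)$, with $b=U-\beta/r$. For any $\gamma$, Eq.(2.3) becomes
$$
\partial_tU+\alpha\,(U-\beta/r)\,U_r=0~.\eqno(4.4)
$$
Each ring keeps its value of $U$ and moves according to
$\dot r=\alpha(U-\beta/r)$. This speed increases with both $U$ and $r$, so
neighbouring rings separate. The solution is therefore smooth until the
innermost ring, $r^2=a_1^2-2\alpha\beta t$, reaches the axis at
$t_c=a_1^2/2\alpha\beta$.

The ring at the radius $r_*$ given by $r_*U_0(r_*)=\beta$ is at rest. The rings
inside it collapse, and those outside it expand for ever. Their number is
$L(v-\beta/r_*)/\kappa$. For a thin layer and $v>v_c$ we obtain
$$
\N={L\over\kappa}\,(v-v_c)={\Lambda\over4\pi}\,{L\over a}
\left({v\over v_c}-1\right)~,\qquad v_c={\beta\over a}~.\eqno(4.5)
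$$

For $\gamma=0$ one can add inside $r<a_1$ a columnar network of any density. By
this we mean a flow $U({\bf x}_\perp)\ez$ with an arbitrary continuous profile,
vanishing at $r=a_1$. It produces no flow outside itself. Its lines are the
contours $U=q$, which move by curvature and with the speed $\alpha q$ towards
larger $U$. They may merge and split, as in the level-set description
\cite{CGG}.

Consider the point of the network farthest from the axis, at radius $\rho$. Just
outside it $U=0$, so the flow pushes the contour inwards for either sign of $q$.
The curvature there is at least $1/\rho$, and thus
$\dot\rho\le-\alpha\beta/\rho$. The network stays inside the innermost ring and
disappears by the time $t_c$. It leaves Eq.(4.5) unchanged, at all times.

The same comparison applied to the region $U<q$ gives
$\dot\rho\le\alpha(q-\beta/\rho)$, so no contour with $q<\beta/a$ survives.
Eq.(4.5) is therefore also the largest yield of any columnar state confined to
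$r<a$, including one whose interior carries the flow.

\subsection{Three-dimensional network}

Now let $\gamma$ be arbitrary, and add to the layer a tangle of any geometry. We
compare the evolution with the solution $U$ of Eq.(4.4) for $t\le t_1<t_c$. The
method is that of modulated energy \cite{Serfaty}, with the line tension treated
as in \cite{JerrardSmets,FHLS}.

Choose $s_1$ between $2\alpha\beta t_1$ and $a_1^2$. Let $\Theta(s)$ increase
smoothly from $0$ at $s\le s_1$ to $1$ at $s\ge a_1^2$, and put
$$
\chi=\Theta(r^2+2\alpha\beta t)~,\qquad{\bf m}=\chi{\bf e}~.
$$
Then $\chi=1$ wherever $U\ne0$, and $\chi=0$ for $r\le r_1$, where
$r_1^2=s_1-2\alpha\beta t_1$. The distance between the two evolutions is measured
by
$$
H={1\over2}\int\tilde u^2dV+\beta\int\delta\,d\mu~,\qquad
\tilde{\bf u}={\bf u}-U\ez~,\qquad\delta=1-{\bf m}\cdot\bt\ge0~.\eqno(4.6)
$$

The difference $H-F$ is affine in ${\bf u}$, so its derivative follows from
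Eq.(2.3). With Eq.(2.4) and the notation
${\bf g}=(U\ez+\beta\,\curl{\bf m})\times\bt$, we get
$$
\dot H\le-\int{\bf v}_L\cdot({\bf f}-{\bf g})\,d\mu
-\int\tilde u_z\,\partial_tU\,dV-\beta\int\bt\cdot\partial_t{\bf m}\,d\mu~.
\eqno(4.7)
$$

Take ${\bf B}=b(\alpha\er+\gamma\ez)$ for $r\ge r_1$, and cut it off smoothly
inside. By Eq.(4.4),
$$
{\bf B}\times\curl(U\ez)=\ez\,\partial_tU+\gamma bU_r\er~.
$$
The last term is orthogonal to $\tilde{\bf u}$ in the volume integral, since no
net flux crosses a cylinder $r={\rm const}$. Substituting
${\bf u}=U\ez+\tilde{\bf u}$ in Eq.(2.5) therefore gives
$$
\int{\bf B}\cdot({\bf f}-U\ez\times\bt)\,d\mu=-\int\tilde u_z\,\partial_tU\,dV
+S(\tilde{\bf u})-\beta\int\bt\cdot(\bt\cdot\nabla){\bf B}\,d\mu~.
$$
We use this to eliminate $\partial_tU$ from Eq.(4.7):
$$
\dot H\le-\int({\bf v}_L-{\bf B})\cdot({\bf f}-{\bf g})\,d\mu
-S(\tilde{\bf u})+\beta\int Q\,d\mu~,\eqno(4.8)
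$$
$$
Q=\bt\cdot({\bf B}\times\curl{\bf m}-\partial_t{\bf m})
+\bt\cdot(\bt\cdot\nabla){\bf B}~.
$$

Each of the three terms is bounded by a multiple of $H$. To see this, write
$\tau_e=\bt\cdot{\bf e}$. Considering the two signs of $\tau_e$ in turn, one has
$$
1-\chi\le\delta~,\qquad\tau_r^2+\tau_z^2\le|\bt-{\bf e}|^2\le4\delta~,\qquad
|\tau_e-\chi|\le3\delta~.\eqno(4.9)
$$
Also $(\partial_r\chi)^2\le{\rm const}\,(1-\chi)$, because $1-\chi$ is
nonnegative with bounded second derivative.

(i) By Eq.(2.2), the first integrand in Eq.(4.8), with its sign, equals
$$
-\alpha|{\bf f}-{\bf g}|^2-{\bf R}\cdot({\bf f}-{\bf g})\le{R^2\over4\alpha}~,
\qquad{\bf R}=\alpha{\bf g}+\gamma\,\bt\times{\bf g}-{\bf B}~.
$$
For $r\ge r_1$ we have
${\bf g}=[\,b+\beta(1-\chi)/r-\beta\partial_r\chi\,]\,\ez\times\bt$. Thus
${\bf R}$ vanishes when $\bt={\bf e}$, $\chi=1$ and $\partial_r\chi=0$, and it is
Lipschitz in these variables. Hence $R^2\le{\rm const}\,\delta$.

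(ii) The gradient of ${\bf B}$ is bounded, so Eq.(2.6) gives
$|S|\le{\rm const}\int\tilde u^2dV$.

(iii) For $r\ge r_1$ a direct calculation gives
$$
Q={\alpha b\over r}\,\tau_e(\tau_e-\chi)
+(\partial_rb)\,\tau_r(\alpha\tau_r+\gamma\tau_z)
-\tau_e\,(\partial_t\chi+\alpha b\,\partial_r\chi)~.
$$
The last term is zero, since $b=-\beta/r$ wherever $\chi$ varies. Eq.(4.9) then
gives $|Q|\le{\rm const}\,\delta$.

For $r<r_1$ the estimates (i) and (iii) hold because $\delta=1$ there, while
${\bf R}$ and $Q$ are bounded. Altogether $\dot H\le KH$, that is
$$
H(t)\le H(0)\,e^{Kt}~,\qquad t\le t_1~.\eqno(4.10)
$$
The dimensionless rate $Ka/\alpha v$ depends only on $a/r_\circ$,
$\gamma/\alpha$, $t_1/t_c$ and the shape of $U_0$. It does not depend on
$\Lambda$, on $L$ or on the tangle.

\subsection{Number of rings in the presence of the network}

Let $v>\beta/a$, and let $\psi(r)$ rise smoothly from 0 to 1 in a narrow interval
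around $r_*$, inside $a_1<r<a$. We count the extracted vortices by their length,
$\N=\kappa^{-1}\int\psi\,d\mu/2\pi r$, so that each coaxial ring outside counts
as one. On the support of $\psi$ one has $1=\tau_e+\delta$. Since
$\curl(\psi{\bf e}/r)=-\psi'\ez/r$, integration by parts gives
$$
\kappa\N=L\int\psi\,U_r\,dr-\int{\psi'\tilde u_z\over2\pi r}\,dV
+\int{\psi\,\delta\over2\pi r}\,d\mu~.\eqno(4.11)
$$
Put $\epsilon=H(0)/v^2a^2L$. By Eq.(4.10) and the Schwarz inequality, the second
term is $O(vL\sqrt\epsilon)$ and the third is $O(vL\epsilon)$. The first tends to
$L(v-\beta/r_*)$ as the interval is narrowed, because the ring at $r_*$ is at
rest.

{\it For any friction coefficients and any reconnections, at every time $t<t_c$,
the number of extracted rings obeys $\kappa\N/L\to v-\beta/r_*$ as
$\epsilon\to0$, uniformly in the geometry of the network.}

By the time $t_c$ the outermost rings have travelled a distance of order
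$a^2/r_\circ$ when $a\gg r_\circ$.

A network with intervortex distance $\xi_v$ has an energy density of order
$\kappa\beta/\xi_v^2$, and so
$$
\epsilon\sim{4\pi\over\Lambda}\Big({r_\circ\over\xi_v}\Big)^2~.\eqno(4.12)
$$
In the derivation of Eq.(1.1) the extraction begins when $\xi_v\sim r_\circ$. A
network at this stage has $\epsilon\to0$ in the logarithmic limit
$\Lambda\to\infty$. At fixed $a/r_\circ$ the yield is then given by Eq.(4.5) and
is proportional to $\Lambda$. The loop count (4.3) remains of order $L/a$.

\subsection{Discussion}

For a long fireball the loop count fails on both sides of
$a/r_\circ\sim\sqrt\Lambda$. In the logarithmic limit at fixed $a/r_\circ$ it
misses the leading term. For $a/r_\circ\gg\sqrt\Lambda$ it exceeds what the
energy balance allows. The slope $d\N/dv=L/\kappa$ in Eq.(4.5) contains neither
the friction coefficients, nor $C$, nor the quench time. It could be tested with
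long ionization tracks parallel to the flow.

The results have the following limits.

(i) We assume that solutions obeying the balance laws exist. Apart from Sec.4.1,
the results belong to the coarse-grained theory, which needs many rings.

(ii) For a compact fireball the lower bound is unconditional only for coaxial
vorticity and $\gamma=0$. For a general tangle Eq.(3.4) holds, but we have not
bounded $\Sigma$. The two sides of Eq.(3.10) differ by a factor of about 9 at
large $v$.

(iii) Sec.4.4 needs a network of small energy and a finite time. It does not
exclude later multiplication of stray lines by the helical instability
\cite{OG}. Tracks inclined to the flow are not treated.

(iv) The existing data follow the cubic fit up to $v=4.5\,v_{cn}$, with a few
rings per event \cite{Ruutu98,Finne}. There $\epsilon$ is not small, and we make
no prediction for this range.

\section{CONCLUSION}

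A superfluid which forms from random phases is born at rest, and the rings which
separate it from the outer flow control the extraction. In both geometries
considered here the number of surviving rings is proportional to the circulation
of that flow along the fireball. For a compact fireball this follows from the
monotonicity of $G^3/M^2$. For a long one the slope and the threshold are exact,
and a weak three-dimensional network does not change them while the rings leave.
In these regimes the leading term of the yield does not depend on the
Kibble-Zurek network, whose properties have to be sought in the corrections to
it.

\end{document}
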